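\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\tx}{\tilde{x}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Robbins stability for the cube recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
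\subjclass[2020]{13F60, 11B37, 11Y55}
\keywords{Laurent phenomenon, Somos sequence, $p$-adic floating point arithmetic}

\begin{abstract}
We prove that Somos-6, Somos-7 and the cube recurrence lose at most $2r$ digits in $p$-adic floating point arithmetic, where $r$ is the largest valuation of a divisor, and that the factor $2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

When a rational recurrence is evaluated with $N$ significant $p$-adic digits, every division by a multiple of $p$ can cost precision. One expects the total loss to be the sum of the valuations of the divisors. On the basis of experiments, Robbins \cite{R} conjectured that for Dodgson condensation the loss is only their \emph{maximum}. Kedlaya and Propp \cite{KP} asked whether other recurrences with the Laurent property behave in the same way, and they named the Somos-$k$ sequences, $4\le k\le 7$, as candidates.

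Somos-4 and Somos-5 are exchange relations in cluster algebras. Somos-6 and Somos-7 are not, because they have three terms. They are the cases $(k_1,k_2,k_3)=(1,2,3)$ and $(1,2,4)$ of the \emph{Gale--Robinson recurrence}
\begin{equation}\label{eq GR}
x_n\,x_{n-k}=\sum_{s=1}^3\alpha_s\,x_{n-k_s}\,x_{n-k+k_s}\qquad(n\ge k),
\end{equation}
where $k_1,k_2,k_3$ are positive integers with sum $k$. This is a reduction of the \emph{cube recurrence} on $\ZZ^3$. Fomin and Zelevinsky \cite{FZ2} showed that $x_n\in\ZZ[\alpha_1,\alpha_2,\alpha_3][x_0^{\pm1},\dots,x_{k-1}^{\pm1}]$.

To state the problem, let $K$ be a field with a valuation $v\colon K\to\RR\cup\{\infty\}$. A \emph{unit} is an element of valuation $0$. For $N>0$, let $G_N$ be the multiplicative group $\{u\in K: v(u-1)\ge N\}$. Given coefficients and nonzero initial values in $K$, let $x_n$ be the value of the Laurent polynomial above. As in \cite{KP}, a floating point computation is modeled by an \emph{$N$-perturbation}. This is a sequence with $\tx_n\in x_nG_N$ for $n<k$ and
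\[
\tx_n=\frac{1}{\tx_{n-k}}\sum_{s=1}^3u_{n,s}\,\alpha_s\,\tx_{n-k_s}\,\tx_{n-k+k_s}\qquad(n\ge k),
\]
where the $u_{n,s}\in G_N$ are arbitrary and the divisors are nonzero. Put
\[
r_n=\max\{v(\tx_m):0\le m\le n-k\}.
\]
The recurrence has \emph{correction factor} $c$ if $v(\tx_n-x_n)\ge N-c\,r_n$ whenever $N>c\,r_n$. Robbins stability is the case $c=1$. Earlier work includes the following.
\begin{itemize}
\item \emph{Number friezes.} These are Robbins stable by \cite{KP}. The same paper reports that Somos-6 and Somos-7 appeared stable in experiments.
\item \emph{Somos-4 and Somos-5.} A proof of Robbins stability was announced by Buhler and Kedlaya \cite{B}. A stable algorithm for Somos-4, which adjusts its working precision, is given in \cite{CRV}.
\item \emph{Larger correction factors.} The notion is due to Buhler and Kedlaya. According to the lectures \cite{K},\footnote{We quote these lectures from memory. Nothing in our proofs depends on them.} their method gives the factor $3$ for condensation and the factor $5$ for Somos-6, while their experiments indicate that the true factor for Somos-6 is $2$.
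\end{itemize}

We determine the best correction factor for both Somos-6 and Somos-7.

\begin{theorem}\label{thm main}
Suppose that $x_0,\dots,x_{k-1}$ are units, and that $\alpha_1,\alpha_2,\alpha_3$ are nonzero with $\min_s v(\alpha_s)=0$.
\begin{enumerate}
\item[(a)] For every $N$-perturbation of \eqref{eq GR} and every $n\ge k$ with $N>2r_n$, we have
\[
v(\tx_n-x_n)\ge N-2r_n.
\]
\item[(b)] For Somos-6 and for Somos-7, the factor $2$ cannot be replaced by a smaller constant. This holds already for $\alpha_1=\alpha_2=\alpha_3=1$ and $K=\QQ_p$, with $p$ any odd prime.
\end{enumerate}
\end{theorem}

We also show that the two classical sequences, with all initial values equal to $1$, are not Robbins stable.

For data outside the hypotheses of Theorem \ref{thm main}, we prove a bound in which all computed terms enter, and not only the divisors. Let $\omega_n=v(x_n)$ for $n<k$, and define the remaining $\omega_n$ by
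\[
\omega_n+\omega_{n-k}=\min_s\bigl(v(\alpha_s)+\omega_{n-k_s}+\omega_{n-k+k_s}\bigr).
\]

\begin{theorem}\label{thm general}
Let the coefficients and initial values be arbitrary nonzero elements of $K$. Given an $N$-perturbation and $n\ge k$, put $e=\max_{m\le n}\,(v(\tx_m)-\omega_m)$. If $N>2e$, then $v(\tx_n-x_n)\ge\omega_n+N-2e$.
\end{theorem}

Our method comes from the proof of positivity in rank 3 by Lee and Schiffler \cite{LS}. They carry an expansion along a mutation sequence in a \emph{mixed} form, in which a variable and its mutation both occur with nonnegative exponents \cite[Theorem 3.21 and Corollary 3.23]{LS}. Their induction works because multiplying the terms of the expansion by binomial coefficients of order $s$ in the exponent costs at most $s$ factors of the exchange binomial \cite[Lemma 4.6]{LS}. They use this to control signs, and we use it to control poles. The same binomial coefficients describe the effect of a rounding error to order $s$.

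This idea needs binomial exchange relations. We obtain them from the observation of Goncharov and Kenyon \cite[Section 5]{GK} that a star-triangle move is a composition of four mutations; see \cite{HS,G} for the underlying geometry. The cluster variables are then products of \emph{two} neighboring values of the cube recurrence, which accounts for the factor $2$. Two further steps are needed. A backward error analysis recovers the values from their products with no additional loss. A genericity argument then removes from the bound the values that are never used as divisors.

Section \ref{sect cube} sets up the cube recurrence. Section \ref{sect cluster} contains the results on cluster algebras. We prove Theorems \ref{thm main}(a) and \ref{thm general} in section \ref{sect stability}, and the examples in section \ref{sect examples} prove Theorem \ref{thm main}(b).

\section{The cube recurrence}\label{sect cube}

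\subsection{Definition and Laurent phenomenon}
Let $\ee_1,\ee_2,\ee_3$ be the standard basis of $\ZZ^3$ and let $\one=(1,1,1)$. Fix $L\ge1$, and order $C=\{-L,\dots,0\}^3$ componentwise. A \emph{region} is an upward closed subset $H\subset C$ none of whose points has a coordinate equal to $-L$. Its \emph{surface} is
\[
\Sigma(H)=\{\qq\in C\setminus H:\ \qq+\one\notin C\setminus H\}.
\]
If $\pp\in H$, then all vertices of the unit cube $[\pp-\one,\pp]$ lie in $H\cup\Sigma(H)$.

We use the usual correspondence between boxed plane partitions and rhombus tilings. Under projection along $\one$, the set $\Sigma(H)$ becomes the vertex set of a rhombus tiling of a fixed hexagon, and the tiles are images of unit squares. If $\pp$ is minimal in $H$, then $H\setminus\{\pp\}$ is a region. Its tiling is obtained by a \emph{flip}: the three faces of $[\pp-\one,\pp]$ at $\pp-\one$ are replaced by the three faces at $\pp$.

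From now on we fix a nonempty region $H$ and write $\Sigma=\Sigma(H)$. We also fix a chain
\[
H=H_0\supset H_1\supset\dots\supset H_l=\emptyset
\]
in which each step removes one minimal element, and we put $\Sigma_i=\Sigma(H_i)$.

A point of $H\cup\Sigma$ is \emph{inner} if all its coordinates are negative, and \emph{outer} otherwise. The inner points are exactly the points $\pp-\one$ with $\pp\in H$. The outer points form the last surface $\Sigma_l$.

Let $F_\qq$, $\qq\in\Sigma$, be indeterminates. The \emph{cube recurrence} defines $F_\pp$ for $\pp\in H$ by
\begin{equation}\label{eq cube}
F_\pp\,F_{\pp-\one}=\sum_{s=1}^3F_{\pp-\ee_s}\,F_{\pp-\one+\ee_s}.
\end{equation}
Each flip is birational, so for each $i$ the elements $F_\qq$, $\qq\in\Sigma_i$, are algebraically independent.

\begin{theorem}[\cite{FZ2,CS}]\label{thm Laurent}
Each $F_\pp$ lies in $\ZZ[F_\qq^{\pm1}:\qq\in\Sigma]$.
\end{theorem}

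\subsection{Coefficients and perturbations}
We consider more generally the recurrence
\begin{equation}\label{eq cube coeff}
x_\pp\,x_{\pp-\one}=\sum_{s=1}^3\alpha_s(\pp)\,x_{\pp-\ee_s}\,x_{\pp-\one+\ee_s}\qquad(\pp\in H).
\end{equation}
We call its coefficients \emph{admissible} if there is a function $g\colon C\to K^\times$ with
\[
\alpha_s(\pp)=\frac{g_\pp\,g_{\pp-\one}}{g_{\pp-\ee_s}\,g_{\pp-\one+\ee_s}}.
\]
In that case, dividing $x_\pp$ by $g_\pp$ turns \eqref{eq cube coeff} into \eqref{eq cube}. The solution of \eqref{eq cube coeff} therefore consists of Laurent polynomials in the initial values. Given $x_\qq\in K^\times$ for $\qq\in\Sigma$, we evaluate these Laurent polynomials and call the result the \emph{exact solution}.

Nonzero constant coefficients $\alpha_1,\alpha_2,\alpha_3$ are admissible once $K$ contains a square root $\theta$ of $\alpha_1\alpha_2\alpha_3$. Indeed, we can take
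\[
g_\pp=(\theta/\alpha_1)^{p_2p_3}(\theta/\alpha_2)^{p_1p_3}(\theta/\alpha_3)^{p_1p_2}.
\]
Since $v$ extends to $K(\theta)$, we shall assume that $\theta\in K$.

\begin{definition}
An \emph{$N$-perturbation} of \eqref{eq cube coeff} is a function $\tx\colon H\cup\Sigma\to K$, nonzero at the inner points, such that
\begin{equation}\label{eq perturbed}
\tx_\qq=u_\qq x_\qq\quad(\qq\in\Sigma),\qquad
\tx_\pp\,\tx_{\pp-\one}=\sum_{s=1}^3u_{\pp,s}\,\alpha_s(\pp)\,\tx_{\pp-\ee_s}\,\tx_{\pp-\one+\ee_s}\quad(\pp\in H)
\end{equation}
for some $u_\qq,u_{\pp,s}\in G_N$. The \emph{tropical solution} is given by $\omega_\qq=v(x_\qq)$ on $\Sigma$ and by
\begin{equation}\label{eq tropical}
\omega_\pp+\omega_{\pp-\one}=\min_s\bigl(v(\alpha_s(\pp))+\omega_{\pp-\ee_s}+\omega_{\pp-\one+\ee_s}\bigr)
\end{equation}
on $H$. The \emph{excess} of $\tx$ at $\pp$ is $\ex(\pp)=v(\tx_\pp)-\omega_\pp$.
\end{definition}

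The excess vanishes on $\Sigma$. Division by $g$ replaces $\omega_\pp$ by $\omega_\pp-v(g_\pp)$, so it does not change the excess.

\begin{lemma}\label{lem weight}
Suppose that all coefficients are $1$, and give $F_\qq$ the weight $\omega_\qq$ for $\qq\in\Sigma$. Then every monomial of the Laurent polynomial $F_\pp$ has weight at least $\omega_\pp$.
\end{lemma}

\begin{proof}
Let $\wt(f)$ be the least weight of a monomial of $f$. This function is additive on products, so it extends to nonzero rational functions. We have $\wt(f+f')=\min(\wt f,\wt f')$ for polynomials with positive coefficients, hence also for quotients of such polynomials. Every $F_\pp$ is such a quotient. Thus $\wt(F_\pp)$ satisfies \eqref{eq tropical} and equals $\omega_\pp$.
\end{proof}

\section{Cluster algebra considerations}\label{sect cluster}

The goal of this section is to estimate how all elements of an upper cluster algebra change when the values in one cluster are multiplied by elements of $G_N$.

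\subsection{The mixed form}
Consider a finite quiver without loops or 2-cycles, with vertex set $I$ and a nonempty set $J\subset I$ of mutable vertices. Let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$. For $j\in J$, let $b_j=(b_{ij})_{i\in I}$. A \emph{seed} consists of such a quiver and algebraically independent variables $(X_i)_{i\in I}$. We write $X^m=\prod_iX_i^{m_i}$.

The \emph{mutation} at $j\in J$ adds an arrow $i\to i'$ for each path $i\to j\to i'$, reverses the arrows at $j$, and cancels 2-cycles. It replaces $X_j$ by
\[
X_j'=\frac{M_j^++M_j^-}{X_j},\qquad\text{where }M_j^\pm=\prod_{i\in I}X_i^{\max(\pm b_{ij},0)}.
\]
The \emph{upper cluster algebra} $\UU$ is the intersection of the rings $\ZZ[X_i^{\pm1}:i\in I]$ over all seeds obtained by mutations from an initial seed $t_0$. It contains all cluster variables \cite{FZ1}.

Throughout this section we assume the following condition.
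\begin{equation}\label{eq full}
\text{For each $k\in J$ there is $w_k\in\ZZ^I$ with $w_k\cdot b_j=\delta_{jk}$ for all $j\in J$.}
\end{equation}
A mutation multiplies the matrix $(b_{ij})_{i\in I,j\in J}$ on both sides by matrices that are invertible over $\ZZ$ \cite[proof of Lemma 3.2]{BFZ}. So if \eqref{eq full} holds in one seed, it holds in all seeds. It implies that this matrix has full rank, and then the following result applies.

\begin{theorem}[{\cite[Corollary 1.7, Proposition 1.8 and Lemma 4.1]{BFZ}}]\label{thm mixed}
In every seed,
\[
\UU=\bigcap_{j\in J}A_j,\qquad\text{where }A_j=\ZZ[X_i^{\pm1}:i\ne j][X_j,X_j'].
\]
\end{theorem}

\subsection{A divisibility lemma}
Fix a seed and $k\in J$. For a Laurent polynomial $f=\sum_mc_mX^m$ and an integer $s\ge0$, put
\[
D_sf=\sum_m\binom{w_k\cdot m}{s}c_mX^m.
\]
The next lemma is our version of \cite[Lemma 4.6]{LS}.

\begin{lemma}\label{lem derivative}
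If $f\in\UU$, then $X_k^s\,D_sf\in\UU$.
\end{lemma}

\begin{proof}
Let $T$ be a formal variable. The rule $\sigma(X^m)=(1+TX_k)^{w_k\cdot m}X^m$ defines a ring homomorphism into power series in $T$, and the coefficient of $T^s$ in $\sigma(f)$ is $X_k^sD_sf$. By Theorem \ref{thm mixed}, it suffices to show that $\sigma(A_j)\subset A_j[[T]]$ for each $j\in J$.

Since $X_k\in A_j$, all integer powers of $1+TX_k$ lie in $A_j[[T]]$. This takes care of the generators $X_j$ and $X_i^{\pm1}$, $i\ne j$. Finally, $M_j^+/M_j^-=X^{b_j}$ and $w_k\cdot b_j=\delta_{jk}$. So for some integer $a$,
\[
\sigma(X_j')=(1+TX_k)^a\,\frac{(1+TX_k)^{\delta_{jk}}M_j^++M_j^-}{X_j}
=(1+TX_k)^a\bigl(X_j'+\delta_{jk}\,T M_j^+\bigr),
\]
which lies in $A_j[[T]]$.
\end{proof}

\subsection{Rescaling a cluster}
Assign real weights to the variables of $t_0$. For a nonzero Laurent polynomial $f$ in these variables, let $\nu(f)$ be the least weight of a monomial of $f$. Extend $\nu$ to a valuation of the field of rational functions.

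\begin{lemma}\label{lem monomial}
In every seed, $\nu\bigl(\sum_mc_mX^m\bigr)=\min\{\nu(X^m):c_m\ne0\}$ for $c_m\in\ZZ$.
\end{lemma}

\begin{proof}
Suppose that this holds in a seed, and mutate at $j$. Write $f=\sum_af_a\,(X_j')^a$, where the $f_a$ are Laurent polynomials in the other variables, and let $B=M_j^++M_j^-$. For large $c$, the summands of
\[
B^cf=\sum_af_a\,B^{a+c}X_j^{-a}
\]
are Laurent polynomials in the old seed, and no two of them have a monomial in common. Hence $\nu(f)=\min_a(\nu(f_a)+a\,\nu(X_j'))$, which is the statement in the new seed.
\end{proof}

\begin{definition}
A \emph{point} is a ring homomorphism $P\colon\UU\to K$. It is \emph{bounded} if $v(P(f))\ge\nu(f)$ for all $f\in\UU$. For $M>0$, we write $P\sim_MP'$ if
\[
v\bigl(P(f)-P'(f)\bigr)\ge\nu(f)+M\qquad\text{for all }f\in\UU.
\]
\end{definition}

The relation $\sim_M$ is an equivalence relation, and it preserves boundedness. Any assignment of nonzero values to the variables of one seed extends uniquely to a point, by evaluation of Laurent expansions.

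\begin{proposition}\label{prop rescale}
Let $P$ be a bounded point and let $N>\rho\ge0$. Suppose that in some seed all $P(X_i)$ are nonzero, and
\[
v(P(X_j))\le\nu(X_j)+\rho\qquad\text{for all }j\in J.
\]
For $u\in G_N^{\,I}$, let $P^u$ be the point with $P^u(X_i)=u_iP(X_i)$ for all $i\in I$. Then $P^u\sim_{N-\rho}P$.
\end{proposition}

\begin{proof}
We may assume that $K$ is complete. We start with two special cases.

First let $u=(1+\epsilon)^{w_k}$, that is, $u_i=(1+\epsilon)^{(w_k)_i}$, where $k\in J$ and $v(\epsilon)\ge N$. For $f\in\UU$, the binomial series and Lemma \ref{lem derivative} give
\[
P^u(f)=P(f)+\sum_{s\ge1}\Bigl(\frac{\epsilon}{P(X_k)}\Bigr)^{s}P\bigl(X_k^sD_sf\bigr).
\]
By Lemma \ref{lem monomial}, we have $\nu(X_k^sD_sf)\ge s\,\nu(X_k)+\nu(f)$. Since $P$ is bounded, the $s$-th summand has valuation at least $\nu(f)+s(N-\rho)$. Thus $P^u\sim_{N-\rho}P$.

Next suppose that $u^{b_j}=1$ for all $j\in J$. Grade the Laurent ring by the group $\ZZ^I/\sum_j\ZZ b_j$. Each $A_j$ is generated by homogeneous elements, so the homogeneous components $f_\gamma$ of any $f\in\UU$ lie in $\UU$. By Lemma \ref{lem monomial}, they satisfy $\nu(f_\gamma)\ge\nu(f)$. The element $u^m\in G_N$ depends only on the class $\gamma$ of $m$, so
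\[
P^u(f)-P(f)=\sum_\gamma(u^\gamma-1)P(f_\gamma).
\]
Thus $P^u\sim_NP$.

For general $u$, write $u^{b_k}=1+\epsilon_k$. Then $u=u'\prod_{k\in J}(1+\epsilon_k)^{w_k}$, where $u'$ is as in the second case by \eqref{eq full}. Apply the factors one at a time. After each step the point is still bounded, and its values on the $X_i$ have the same valuations as before. So the hypotheses persist, and the result follows by transitivity.
\end{proof}

\section{Stability}\label{sect stability}

\subsection{Flips as mutations}\label{sect flips}
In this subsection all coefficients are $1$. We attach a quiver to the tiling of $\Sigma_i$. Its vertices are the edges $\pp\qq$ of the tiling, and the edges on the boundary of the hexagon are frozen. Each rhombus contributes an oriented 4-cycle through its four sides. All these cycles follow one fixed orientation of the plane.

Let $t_0$ be the seed given by the quiver of $\Sigma$, together with one \emph{extra} frozen vertex $j^*$ and one arrow $j^*\to j$ for each mutable vertex $j$. The extra vertices guarantee \eqref{eq full}. Let $\UU$ be the upper cluster algebra. Define $\nu$ by giving $X_{\pp\qq}$ the weight $\omega_\pp+\omega_\qq$ and the extra variables the weight $0$. Let
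\[
\pi\colon\UU\to\ZZ[F_\qq^{\pm1}:\qq\in\Sigma]
\]
be the homomorphism that sends $X_{\pp\qq}$ to $F_\pp F_\qq$ and the extra variables to $1$.

The mutation sequence in the following lemma is that of \cite{GK}. We give the computation because we need both its rational and its tropical form.

\begin{lemma}\label{lem lift}
For each $i$ there is a seed $t_i$ whose quiver, without the extra vertices, is the quiver of $\Sigma_i$, and whose variables satisfy
\[
\pi(X_{\pp\qq})=F_\pp F_\qq\qquad\text{and}\qquad\nu(X_{\pp\qq})=\omega_\pp+\omega_\qq.
\]
\end{lemma}

\begin{proof}
We use induction on $i$. Consider the flip at $\pp$, and name the edges of the cube $[\pp-\one,\pp]$ as follows. The edge $a_s$ joins $\pp-\one$ to $\pp-\one+\ee_s$. For $s\ne t$, the edge $d_{st}$ joins $\pp-\one+\ee_s$ to $\pp-\ee_t$. The edge $c_t$ joins $\pp-\ee_t$ to $\pp$. Choose the orientation of the plane so that the three old rhombi contribute the cycles
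\begin{gather*}
a_1\to d_{13}\to d_{23}\to a_2\to a_1,\qquad
a_2\to d_{21}\to d_{31}\to a_3\to a_2,\\
a_3\to d_{32}\to d_{12}\to a_1\to a_3.
\end{gather*}
No other rhombus has a side $a_s$. We perform four mutations, renaming the mutated vertex each time. The table lists the incoming and outgoing neighbors of that vertex just before the mutation, and the arrows that are added or cancelled. The extra vertices are omitted.
\[
{\small
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l|l}
\text{vertex}&\text{in}&\text{out}&\text{added}&\text{cancelled}\\ \hline
a_1\rightsquigarrow m&a_2,d_{12}&a_3,d_{13}&a_2{\to}d_{13},\ d_{12}{\to}a_3,\ d_{12}{\to}d_{13}&a_3{\to}a_2\\
a_2\rightsquigarrow c_3&m,d_{23}&d_{13},d_{21}&m{\to}d_{21},\ d_{23}{\to}d_{21}&d_{13}{\to}m,\ d_{13}{\to}d_{23}\\
a_3\rightsquigarrow c_2&d_{12},d_{31}&m,d_{32}&d_{31}{\to}m,\ d_{31}{\to}d_{32}&m{\to}d_{12},\ d_{32}{\to}d_{12}\\
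m\rightsquigarrow c_1&c_3,d_{31}&c_2,d_{21}&c_3{\to}c_2&d_{21}{\to}c_3,\ c_2{\to}d_{31},\ d_{21}{\to}d_{31}
\end{array}}
\]
In the end, the three cycles have been replaced by
\begin{gather*}
d_{12}\to d_{13}\to c_3\to c_2\to d_{12},\qquad
d_{23}\to d_{21}\to c_1\to c_3\to d_{23},\\
d_{31}\to d_{32}\to c_2\to c_1\to d_{31}.
\end{gather*}
These are the cycles of the three new rhombi, with the same orientation.

Now let $z$, $f_s$, $h_s$, $z'$ be the values of $F$ at $\pp-\one$, $\pp-\one+\ee_s$, $\pp-\ee_s$, $\pp$, so that $zz'=f_1h_1+f_2h_2+f_3h_3$. We denote the image under $\pi$ of a cluster variable by the name of its vertex. By induction, $a_s=zf_s$ and $d_{st}=f_sh_t$. The four exchange relations give
\begin{align*}
m&=\frac{a_2d_{12}+a_3d_{13}}{a_1}=f_2h_2+f_3h_3,&
c_3&=\frac{m\,d_{23}+d_{13}d_{21}}{a_2}=z'h_3,\\
c_2&=\frac{d_{12}d_{31}+m\,d_{32}}{a_3}=z'h_2,&
c_1&=\frac{c_3d_{31}+c_2d_{21}}{m}=z'h_1.
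\end{align*}
This proves the formula for $\pi$. The computation uses no subtraction, so it is also valid in the semifield $(\RR,\min,+)$. There the $\omega_\pp$ satisfy the cube recurrence, and the values of $\nu$ satisfy the exchange relations by Lemma \ref{lem monomial}. This proves the formula for $\nu$.
\end{proof}

\subsection{Stability of the cube recurrence}
Theorem \ref{thm main}(a) is a special case of the following result.

\begin{theorem}\label{thm cube}
Let $\alpha_1,\alpha_2,\alpha_3$ be nonzero constant coefficients with $\min_sv(\alpha_s)=0$, and let the initial values be units. Let $\tx$ be an $N$-perturbation, and put $r=\max_{\pp\in H}v(\tx_{\pp-\one})$. If $N>2r$, then $v(\tx_\zero-x_\zero)\ge N-2r$.
\end{theorem}

We shall deduce it from a backward error estimate, which says that all rounding errors together amount to one small change of the initial values.

\begin{theorem}\label{thm backward}
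Let the coefficients be admissible and the initial values nonzero. Let $\tx$ be an $N$-perturbation with no zero values, and let $\rho$ be the maximum of $\ex(\pp)+\ex(\qq)$ over all $\pp,\qq\in H\cup\Sigma$ at distance $1$. Suppose that $N>\rho$. Then the following hold.
\begin{enumerate}
\item[(a)] There are initial values $z_\qq\in x_\qq G_{N-\rho}$, $\qq\in\Sigma$, whose exact solution agrees with $\tx$ at all outer points.
\item[(b)] We have $v(\tx_\zero-x_\zero)\ge\omega_\zero+N-\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm main}(a) and \ref{thm general}]
Let $\ell(\pp)=n+k_1p_1+k_2p_2+k_3p_3$ and take $L=n$. Then $H=\{\pp\in C:\ell(\pp)\ge k\}$ is a region. For $\pp\in H\cup\Sigma$ with $\ell(\pp)\ge0$, put
\[
x_\pp=x_{\ell(\pp)},\qquad\tx_\pp=\tx_{\ell(\pp)},\qquad\omega_\pp=\omega_{\ell(\pp)}.
\]
The other points of $\Sigma$ do not occur in \eqref{eq cube coeff}, and there we put $x_\pp=\tx_\pp=1$ and $\omega_\pp=0$. With this substitution, \eqref{eq cube coeff} becomes \eqref{eq GR}. So we have obtained the exact solution, an $N$-perturbation, and the tropical solution.

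For $\pp\in H$ we have $0\le\ell(\pp-\one)\le n-k$, so $r\le r_n$, and Theorem \ref{thm cube} gives Theorem \ref{thm main}(a). In the setting of Theorem \ref{thm general} we have $\rho\le2e$, and we apply Theorem \ref{thm backward}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm cube}}
We assume Theorem \ref{thm backward}. It cannot be applied directly, because $r$ bounds $v(\tx_\pp)$ only at the inner points. We shall therefore make the outer initial values generic. By symmetry, we may assume that $\alpha_1$ is a unit. Note that $r\ge0$, since $\pp-\one\in\Sigma$ when $\pp$ is minimal in $H$.

For each outer point $\qq\in\Sigma$, replace the initial value $x_\qq$ by an indeterminate $\xi_\qq$. Keep the inner initial values and all the factors $u_\qq$, $u_{\pp,s}$ in \eqref{eq perturbed}. The values at the inner points do not change, and these are the only divisors. So the perturbed and the exact values become polynomials $\tx_\pp(\xi)$ and $x_\pp(\xi)$ over $K$. Write
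\[
\tx_\zero(\xi)-x_\zero(\xi)=\sum_\mu E_\mu\,\xi^\mu.
\]
The actual initial values are units, so it suffices to prove that $v(E_\mu)\ge N-2r$ for all $\mu$.

Let $\delta(\pp)=p_3-p_2$ if $p_1=0$, and let $\delta(\pp)=0$ otherwise. Choose $b\in\{\alpha_2,\alpha_3^{-1}\}$, and put
\[
y_\pp=b^{\delta(\pp)}\,\tx_\pp(\xi),\qquad\eta_\qq=b^{\delta(\qq)}\xi_\qq.
\]
Then $y$ is an $N$-perturbation of \eqref{eq cube coeff} with the same inner initial values, with outer initial values $\eta_\qq$, and with the admissible coefficients defined by $b^{\delta(\pp)}g_\pp$. These coefficients are $(\alpha_1,\alpha_2,\alpha_3)$ when $p_1<0$. When $p_1=0$, they are
\begin{equation}\label{eq new coeff}
(\alpha_1,\ \alpha_2/b,\ \alpha_3b)=
\begin{cases}
(\alpha_1,\ 1,\ \alpha_2\alpha_3)&\text{if }b=\alpha_2;\\
(\alpha_1,\ \alpha_2\alpha_3,\ 1)&\text{if }b=\alpha_3^{-1}.
\end{cases}
\end{equation}
Let $v_b$ be the Gauss valuation on $K(\xi)$ with respect to the $\eta_\qq$, given on polynomials by $v_b(\sum c_\mu\eta^\mu)=\min v(c_\mu)$. For $v_b$ the initial values are units, and at each $\pp$ the least valuation of a coefficient is $0$. So the tropical solution is zero, and $\ex(\pp)=v_b(y_\pp)$.

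\begin{lemma}\label{lem generic}
We have $v_b(y_\pp)\le r$ for all $\pp\in H\cup\Sigma$.
\end{lemma}

\begin{proof}
This is clear on $\Sigma$ and at the inner points. Let $\pp\in H$ be outer. Suppose that $s$ is an index such that $p_t=0$ for some $t\ne s$, and such that the $s$-th coefficient is a unit at all points of $H$ on the line $\pp+\ZZ\ee_s$. We claim that
\begin{equation}\label{eq line}
v_b(y_\pp)\le v_b(y_{\pp-\one+\ee_s}).
\end{equation}

Let $j\ge1$ be minimal with $\qq=\pp-j\ee_s\notin H$. Then $\qq$ is an outer point of $\Sigma$, and $\eta_\qq$ can occur in $y_{\pp'}$ only if $\pp'\ge\qq$. Consider the relation \eqref{eq perturbed} at a point $\pp'=\qq+i\ee_s$ with $1\le i\le j$. Among the seven values used to compute $y_{\pp'}$, only $y_{\pp'-\ee_s}$ can involve $\eta_\qq$. It gets multiplied by a unit times $y_{\pp'-\one+\ee_s}/y_{\pp'-\one}$. These ratios telescope, and we obtain
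\[
y_\pp=u\,\frac{y_{\pp-\one+\ee_s}}{y_{\qq-\one+\ee_s}}\;\eta_\qq+B,
\]
where $u\in K$ is a unit, and neither the fraction nor $B$ involves $\eta_\qq$. The point $\qq-\one+\ee_s$ lies below $\qq$, so it is not in $H$. Since $\qq+\ee_s\in H$, this point lies in $\Sigma$, and so its value is a unit. The Gauss valuation of $y_\pp$ is at most that of the coefficient of $\eta_\qq$, which proves \eqref{eq line}.

If $p_1=0$ and $p_2,p_3<0$, then by \eqref{eq new coeff} we can apply \eqref{eq line} with $s=2$ or with $s=3$, depending on $b$. The point $\pp-\one+\ee_s$ is inner, so we are done. Otherwise $p_2=0$ or $p_3=0$, and we apply \eqref{eq line} with $s=1$. The last two coordinates of $\pp-\one+\ee_1$ are negative, so this point falls under one of the cases already treated.
\end{proof}

By the lemma, Theorem \ref{thm backward}(b) applies to $y$ over $(K(\xi),v_b)$ with $\rho\le2r$. Put $\delta(\mu)=\sum_\qq\mu_\qq\,\delta(\qq)$, so that $\xi^\mu=b^{-\delta(\mu)}\eta^\mu$. Since $\delta(\zero)=0$, we get
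\[
v(E_\mu)\ge N-2r+\delta(\mu)\,v(b)
\]
for all $\mu$ and for both choices of $b$. Take $b=\alpha_2$ if $\delta(\mu)\ge0$, and take $b=\alpha_3^{-1}$ if $\delta(\mu)<0$. In either case $\delta(\mu)\,v(b)\ge0$, so $v(E_\mu)\ge N-2r$. \qed

\subsection{Proof of Theorem \ref{thm backward}}
After dividing by $g$, we may assume that all coefficients are $1$. We use the notation of section \ref{sect flips}. Note that $\rho\ge0$, since the excess vanishes on $\Sigma$. Put $M=N-\rho$.

For a function $y\colon\Sigma_i\to K^\times$, let $P_{i,y}$ be the point which, in the seed $t_i$, sends $X_{\pp\qq}$ to $y_\pp y_\qq$ and the extra variables to $1$. By Lemma \ref{lem lift}, the image $\pi(\UU)$ is contained in the Laurent ring $R_i=\ZZ[F_\qq^{\pm1}:\qq\in\Sigma_i]$, and
\begin{equation}\label{eq factor}
P_{i,y}=\psi_{i,y}\circ\pi,\qquad\text{where }\psi_{i,y}\colon R_i\to K,\quad F_\qq\mapsto y_\qq.
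\end{equation}
We write $P_i=P_{i,\tx}$.

\begin{lemma}\label{lem shadow}
For every $i$, the point $P_i$ is bounded and $P_i\sim_MP_0$.
\end{lemma}

\begin{proof}
The point $P_0$ is bounded, because $v(P_0(X))=\nu(X)$ for every variable $X$ of $t_0$ and Laurent expansions have integer coefficients.

Suppose that the lemma holds for $i-1$, and let $H_i=H_{i-1}\setminus\{\pp\}$. Define $y$ on $\Sigma_{i-1}\cup\{\pp\}$ by
\[
y_{\pp-\ee_s}=u_{\pp,s}\,\tx_{\pp-\ee_s}\quad(s=1,2,3),\qquad y_\qq=\tx_\qq\quad\text{otherwise}.
\]
By \eqref{eq perturbed}, the function $y$ satisfies the relation \eqref{eq cube} at $\pp$ exactly. Hence $\psi_{i-1,y}(F_\pp)=y_\pp$. By \eqref{eq factor} and Lemma \ref{lem lift}, the points $P_{i-1,y}$ and $P_{i,y}$ agree on the variables of $t_i$, so they are equal.

Let $\qq\qq'$ be an edge of $\Sigma_{i-1}$ or of $\Sigma_i$. The values $y_\qq y_{\qq'}$ and $\tx_\qq\tx_{\qq'}$ differ by a factor in $G_N$. Their common valuation is
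\[
\omega_\qq+\omega_{\qq'}+\ex(\qq)+\ex(\qq')\le\nu(X_{\qq\qq'})+\rho.
\]
We can therefore apply Proposition \ref{prop rescale}, first in the seed $t_{i-1}$ and then in the seed $t_i$. This gives
\[
P_{i-1}\sim_MP_{i-1,y}=P_{i,y}\sim_MP_i.\qedhere
\]
\end{proof}

It remains to pass from products of values to the values themselves. Let $\psi=\psi_{l,\tx}$, and extend $\psi$ to the localization $R$ of $R_l$ at the prime ideal $\ker\psi$. Let $\qq\qq'$ be an edge of the initial surface $\Sigma$. Then $\nu(X_{\qq\qq'})=v(\tx_\qq\tx_{\qq'})$, so the relation $P_l\sim_MP_0$ yields
\begin{equation}\label{eq edge}
\psi(F_\qq F_{\qq'})=P_l(X_{\qq\qq'})\in\tx_\qq\tx_{\qq'}G_M=x_\qq x_{\qq'}G_M.
\end{equation}
In particular, $F_\qq F_{\qq'}$ is invertible in $R$.

We claim that for every $\qq\in\Sigma$, the element $F_\qq$ lies in $R^\times$ and $\psi(F_\qq)\in x_\qq G_M$. This holds for $\qq=(-L,0,0)$, which belongs to both $\Sigma$ and $\Sigma_l$. By \eqref{eq edge}, if it holds for one end of an edge of $\Sigma$, then it holds for the other end. The tiling is connected, so the claim follows.

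Put $z_\qq=\psi(F_\qq)$ for $\qq\in\Sigma$. Then $R$ contains $R_0$, and $\psi$ restricts to evaluation at $z$ on $R_0$. If $\pp$ is outer, then $F_\pp\in R_0$ by Theorem \ref{thm Laurent}, and so
\[
\tx_\pp=\psi(F_\pp)=F_\pp(z).
\]
This proves (a).

By Lemma \ref{lem weight}, each monomial of $F_\zero$ has valuation at least $\omega_\zero$ at $x$. Passing from $x$ to $z$ multiplies it by an element of $G_M$. Since $F_\zero$ has integer coefficients, it follows that
\[
v(\tx_\zero-x_\zero)=v\bigl(F_\zero(z)-F_\zero(x)\bigr)\ge\omega_\zero+M.
\]
This proves (b). \qed

\begin{remark}
The last mutation in Lemma \ref{lem lift} divides by $m=f_2h_2+f_3h_3$. Our hypotheses say nothing about this quantity, and it may even vanish. It does not enter the estimate, because Proposition \ref{prop rescale} is used only in the seeds $t_i$.
\end{remark}

\section{Examples}\label{sect examples}

In this section $K=\QQ_p$, all coefficients are $1$, and $N$ is a positive integer. In each example we multiply a single term of the computation by $1+p^N$ and perform all other operations exactly. We write $\Delta_n=\tx_n-x_n$. In the first two examples $p$ is odd, $r\ge1$ is any integer, and $\tau=p^r$.

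\begin{example}\label{ex six}
Consider Somos-6,
\[
x_nx_{n-6}=x_{n-1}x_{n-5}+x_{n-2}x_{n-4}+x_{n-3}^2,
\]
with the unit initial values $(x_0,\dots,x_5)=(1,\,2,\,1+\tau,\,1,\,1,\,-1)$. Then
\[
x_6=\tau,\qquad x_7=\frac{\tau(1+\tau)}{2},\qquad x_8\equiv x_9\equiv1\pmod p.
\]
Perturb the term $x_9^2$ in the computation of $x_{12}$. We get
\[
\Delta_{12}=\frac{p^Nx_9^2}{x_6},\qquad\Delta_{13}=\frac{x_8\,\Delta_{12}}{x_7}.
\]
Thus $r_{13}=r$ and $v(\Delta_{13})=N-2r$.
\end{example}

\begin{example}\label{ex seven}
Consider Somos-7,
\[
x_nx_{n-7}=x_{n-1}x_{n-6}+x_{n-2}x_{n-5}+x_{n-3}x_{n-4},
\]
with the unit initial values $(x_0,\dots,x_6)=(1,\,-2,\,1+\tau,\,1,\,1,\,1,\,1)$. Then
\[
x_7=\tau,\quad x_8=-1-\frac{\tau(1+\tau)}2,\quad x_9=\frac{\tau(1-\tau)}{2(1+\tau)},\quad x_{10}\equiv x_{11}\equiv-1\pmod p.
\]
Perturb the term $x_{11}x_{10}$ in the computation of $x_{14}$. We get
\begin{equation}\label{eq seven}
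\Delta_{14}=\frac{p^Nx_{10}x_{11}}{x_7},\qquad
\Delta_{15}=\frac{x_9\,\Delta_{14}}{x_8},\qquad
\Delta_{16}=\Bigl(\frac{x_{11}}{x_9}+\frac{x_{10}}{x_8}\Bigr)\Delta_{14}.
\end{equation}
Thus $r_{16}=r$ and $v(\Delta_{16})=N-2r$.
\end{example}

Examples \ref{ex six} and \ref{ex seven} show that the bound of Theorem \ref{thm main}(a) is attained for every $r\ge1$ and every $N>2r$. This proves Theorem \ref{thm main}(b).

\begin{example}
Finally, let all initial values be $1$, as in \cite{KP}, and let $N\ge3$.

For Somos-7 we have $(x_7,\dots,x_{11})=(3,5,9,17,41)$. With $p=3$, formula \eqref{eq seven} gives $v(\Delta_{16})=N-3$, whereas $r_{16}=2$.

For Somos-6 we have $(x_6,\dots,x_{13})=(3,5,9,23,75,421,1103,5047)$. Let $p=5$, and perturb the term $x_{12}x_8$ in the computation of $x_{13}$. Then $\Delta=\Delta_{13}$ has valuation $N-1$. Modulo $5\Delta\,\ZZ_5$ we find
\[
\Delta_{14}=\frac{23\,\Delta}{9}\equiv2\Delta,\qquad
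\Delta_{15}=\frac{75\,\Delta_{14}+421\,\Delta}{23}\equiv2\Delta,
\]
and therefore
\[
75\,\Delta_{16}=421\,\Delta_{15}+1103\,\Delta_{14}+2\cdot5047\,\Delta+\Delta^2\equiv2\Delta.
\]
Again $v(\Delta_{16})=N-3$, whereas $r_{16}=2$. Hence neither of the two classical sequences is Robbins stable.
\end{example}

\end{document}
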